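\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\biNar}{biNar}
\newcommand{\ttilt}{\operatorname{2-tilt}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\bm}{\mathbf m}

\title[Simplicial complexes for symmetric algebras]{Simplicial complexes and tilting theory for representation-finite symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
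\keywords{symmetric algebras, 2-term tilting complexes, simplicial complexes, derived invariants}

\begin{document}

\begin{abstract}
We compute the $f$-vector of the simplicial complex of 2-term tilting complexes for every representation-finite symmetric algebra, apart from the finitely many algebras of type $E$. We prove that among all representation-finite symmetric algebras, type $E$ included, it is a derived invariant exactly for Brauer tree algebras and modified Brauer tree algebras, and we give sharp bounds in type $D$. For general symmetric algebras we show that even the finiteness of this complex is not a derived invariant. As an application, we determine the biNarayana numbers of type $D$ and prove a conjecture of Barnard and Reading.
\end{abstract}
\maketitle

\section{Introduction}

We study how many 2-term tilting complexes a symmetric algebra has, and whether derived equivalent algebras have equally many. Throughout, algebras are basic, connected, non-simple and finite-dimensional over an algebraically closed field $\Bbbk$.

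Let $A$ be a symmetric algebra with $n$ simple modules. Its basic 2-term pretilting complexes are the faces of a simplicial complex $\Delta(A)$ \cite{DIJ}. The facets are the 2-term tilting complexes, which correspond to support $\tau$-tilting modules \cite{AIR}. When $\Delta(A)$ is finite, we record its $f$-vector by the $h$-polynomial $h_A(x)$.

Asashiba, Mizuno and Nakashima \cite{AMN} proved that $h_A(x)=\sum_j\binom nj^2x^j$ for every Brauer tree algebra, so that the $f$-vector is a derived invariant in this class. Aoki \cite{Ao2} found the number of facets independently. Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM} extended the theorem to all Brauer graph algebras for which $\Delta(A)$ is finite. In both \cite{AMN} and \cite{AHIKM}, $\Delta(A)$ triangulates the boundary of a root polytope, whose lattice points are counted in \cite{ABHPS}. Beyond Brauer graph algebras, Adachi and Aoki \cite{AA} counted the facets for symmetric algebras with radical cube zero.

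Besides Brauer tree algebras, the representation-finite symmetric algebras are the modified Brauer tree algebras and the trivial extensions of tilted algebras of type $D_n$, $E_6$, $E_7$ or $E_8$ (Theorem \ref{class}). We call the latter \emph{algebras of type} $D_n$ or $E_n$. For them the polytope attached to $\Delta(A)$ is not convex in general, and the $f$-vector varies within a derived equivalence class. Our method in type $D$ is to express the difference from the root polytope of type $C$ by the parts of the coordinate hyperplanes on which no module is semistable.

We need the following set-up. An algebra $A$ of type $D_n$ has a graph $\Gamma_A$ with $n$ vertices, $n$ edges and a unique cycle, of length $2$ or $3$. At a vertex $v$ of the cycle, the branches leaving the cycle are linearly ordered, and we write $\bm_v$ for the sequence of their numbers of edges (Definition \ref{branches}). Let $\mathcal W_n$ be the finite set of maps $w\colon\ZZ\to\ZZ$ such that
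\[
w(0)\text{ is odd},\qquad |w(i+1)-w(i)|=1,\qquad w(i+2n-2)=-w(i).
\]
Call $i$ a \emph{turn} if $w(i-1)=w(i+1)$. Any $2n-2$ consecutive integers contain the same odd number $2d(w)+1$ of turns. For a possibly empty sequence $\bm=(m_1,\dots,m_k)$ of positive integers with partial sums $c_0=0,\ c_1,\dots,c_k\le n-2$, put
\[
V_n(\bm)=\sum_{\substack{w\in\mathcal W_n\\ w(2c_0),\dots,w(2c_k)>0}}x^{d(w)},
\qquad\text{and put}\qquad
C_n(x)=\sum_{j=0}^n\binom{2n}{2j}x^j .
\]

Our main results are the following three theorems.

\begin{thm}\label{main1}
Let $A$ be a representation-finite symmetric algebra with $n$ simple modules which is not of type $E_6$, $E_7$ or $E_8$.
\begin{enumerate}
\item {\rm(\cite{AMN})} If $A$ is a Brauer tree algebra, then $h_A(x)=\sum_j\binom nj^2x^j$.
\item If $A$ is a modified Brauer tree algebra, then $h_A(x)=C_n(x)$.
\item If $A$ is of type $D_n$, then
\[
h_A(x)=C_n(x)-\kappa\,x\sum_{v}V_n(\bm_v),
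\]
where $v$ runs over the vertices of the cycle of $\Gamma_A$, and $\kappa=2$ or $1$ according as this cycle has length $2$ or $3$.
\end{enumerate}
\end{thm}

This formula gives the coefficientwise smallest and largest $h$-polynomials in each type $D_n$ (Theorem \ref{bounds}). We do not obtain a closed formula for the finitely many algebras of type $E$, but the next theorem includes them.

\begin{thm}\label{main2}
Let $A$ be a representation-finite symmetric algebra. The following are equivalent.
\begin{enumerate}
\item All algebras derived equivalent to $A$ have the same $f$-vector.
\item All of them have the same number of 2-term tilting complexes.
\item $A$ is a Brauer tree algebra or a modified Brauer tree algebra.
\end{enumerate}
\end{thm}

Individual small cases have been examined before, and we claim no priority for them. Rong and Li \cite{RL} compare the complexes of two algebras of type $D_4$, and we recall an example of non-invariance in type $E_6$ due to Adachi and Aoki.

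One may still hope that the \emph{finiteness} of $\Delta(A)$ is a derived invariant of arbitrary symmetric algebras. Miyamoto and Wang ask this in \cite[Question 1.1]{MW} and prove it for algebras of polynomial growth. The answer is negative.

\begin{thm}\label{main3}
There is a $16$-dimensional symmetric algebra with exactly eight 2-term tilting complexes which is derived equivalent to an algebra with infinitely many.
\end{thm}

Finally, \cite{AMN} applies the Brauer tree formula to the Coxeter-biCatalan combinatorics of type $A$. In type $D$, Barnard and Reading \cite{BR} found the biCatalan numbers and left their refinement, the biNarayana numbers, open.

\begin{cor}\label{binar}
For $n\ge2$ we have
\[
\biNar_k(D_n)=\binom{2n}{2k}-\binom{2n-2}{2k-1}-2\binom{n-2}{k-1}^2 .
\]
In particular, this is a polynomial in $n$ of degree $2k$ with leading coefficient $4^k/(2k)!$, as predicted by \cite[Conjecture 4.54]{BR}.
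\end{cor}

\section{Preliminaries}

This section collects the known results that we use.

\subsection{Representation-finite symmetric algebras}
Write $T(\Lambda)=\Lambda\ltimes D\Lambda$ for the trivial extension of $\Lambda$.

Let $G$ be a Brauer graph with all multiplicities $1$ and at least two edges, whose only cycle is a loop enclosing no edge. At the vertex corresponding to this loop, the quiver of the Brauer graph algebra $A_G$ has a loop $\alpha$ and a cycle $\beta=\beta_1\cdots\beta_r$. The defining relations include $\alpha^2=0$, $\beta_r\beta_1=0$ and $\alpha\beta=\beta\alpha$. Let $D_G$ be the algebra obtained on replacing $\alpha^2=0$ by $\alpha^2=\beta$. A \emph{modified Brauer tree algebra} is a symmetric algebra $A$ with $A/\soc A\cong D_G/\soc D_G$ for some $G$. These are the algebras $D(T_S)$ of \cite{Sk} and their non-standard deformations.

The following is due to Riedtmann, Hughes, Waschb\"usch, Rickard and Asashiba; see \cite[Section 3]{Sk} and \cite{As}.

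\begin{thm}\label{class}
A representation-finite symmetric algebra with $n$ simple modules is a Brauer tree algebra, a modified Brauer tree algebra, or $T(\Lambda)$ for a tilted algebra $\Lambda$ of type $D_n$ $(n\ge4)$ or $E_n$ $(n=6,7,8)$. Each of these families is closed under derived equivalence. The algebras of a fixed type $D_n$ or $E_n$ form a single derived equivalence class.
\end{thm}

For a Dynkin diagram $Q$, let $Z_Q$ be the trivial extension of the path algebra of a bipartite orientation of $Q$. It has radical cube zero.

\subsection{2-term tilting complexes and $g$-vectors}
Let $A$ be symmetric, with indecomposable projective modules $P_a$. A complex $X$ of projectives in degrees $-1,0$ is \emph{pretilting} if $\Hom(X,X[1])=0$ in the homotopy category. The vanishing of $\Hom(X,X[-1])$ follows because $A$ is symmetric. Such a complex is a summand of a 2-term tilting complex, and it is tilting if it has $n$ non-isomorphic indecomposable summands \cite{AIR}. We write $\ttilt A$ for the set of isoclasses of basic 2-term tilting complexes.

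The \emph{$g$-vector} of $X$ is its class $[X]\in K_0(\proj A)$. We identify a face of $\Delta(A)$ with the set of $g$-vectors of its indecomposable summands. The cones spanned by the faces form a fan $\Sigma(A)$ \cite{DIJ}.

For $\theta=\sum_a\theta_a[P_a]\in K_0(\proj A)_\RR$ and a module $M$, put $M(a)=\Hom(P_a,M)$ and $\theta(M)=\sum_a\theta_a\dim M(a)$. We call $M$ \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(N)\le0$ for all submodules $N$.

\begin{prp}\label{facts}
Assume that $\ttilt A$ is finite.
\begin{enumerate}
\item {\rm(\cite{AIR,DIJ})} The fan $\Sigma(A)$ is complete. Each maximal cone is spanned by a basis of $K_0(\proj A)$ and lies in an orthant for the coordinates $\theta_a$.
\item {\rm(\cite{BST,Tr})} If $\theta$ is interior to a maximal cone, no non-zero module is $\theta$-semistable. If $\theta$ is in the relative interior of a cone of dimension $n-1$, some $\theta$-semistable module has a primitive dimension vector.
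\item {\rm(\cite{DF})} For $\theta\in K_0(\proj A)$, a general map $\bigoplus_{\theta_a<0}P_a^{-\theta_a}\to\bigoplus_{\theta_a>0}P_a^{\theta_a}$ is the pretilting complex with $g$-vector $\theta$.
\item {\rm(\cite{EJR})} Factoring out an ideal generated by central elements of $\rad A$ does not change $\Sigma(A)$. Here the fan of the quotient is formed from its 2-term presilting complexes.
\end{enumerate}
\end{prp}

\subsection{Simplicial complexes}
Let $f_{j-1}$ be the number of $j$-element faces of $\Delta(A)$. As in \cite{AMN}, put $h_A(x)=\sum_jf_{j-1}(x-1)^{n-j}$. Since $\Delta(A)$ is a sphere, $h_A(x)$ is palindromic. Hence, with $\xi=x/(1-x)$,
\begin{equation}\label{hdef}
\sum_{F\in\Delta(A)}\xi^{|F|}=\frac{h_A(x)}{(1-x)^n}.
\end{equation}
The coefficient of $x^k$ in $h_A(x)$ is the number of elements of the poset $\ttilt A$ that cover exactly $k$ elements \cite{AHIKM}.

\section{Roots and walls}

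In this section we turn the computation of $h_A(x)$ in type $D$ into a count of lattice points. For $y\in\ZZ^M$ put $|y|=\sum_i|y_i|$, call $y$ \emph{odd} if $|y|$ is odd, and set
\[
\varphi_c(y)=y_1+\dots+y_c-y_{c+1}-\dots-y_M .
\]
For $M=n-1$ and a sequence $\bm$ with partial sums $c_0,\dots,c_k$, let
\[
G_n(\bm)=\sum_{\substack{y\in\ZZ^{n-1}\text{ odd}\\ \varphi_{c_0}(y),\dots,\varphi_{c_k}(y)>0}}x^{(|y|-1)/2}.
\]
Our goal is the next theorem.

\begin{thm}\label{lattice}
If $A$ is of type $D_n$, then, with $v$ and $\kappa$ as in Theorem \ref{main1},
\[
h_A(x)=C_n(x)-\kappa\,x(1-x)^{n-1}\sum_vG_n(\bm_v).
\]
\end{thm}

\subsection{Cyclic orders}
In this subsection $A$ is of type $D$ or $E$. Equip $K_0(\proj A)$ with the form $([P_a],[P_b])=\dim\Hom(P_a,P_b)$.

\begin{lem}\label{roots}
The lattice $K_0(\proj A)$ is the root lattice of the type of $A$. Every vertex of $\Delta(A)$ is a root, and two distinct vertices of a face have inner product $0$ or $1$.
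\end{lem}

\begin{proof}
For $A=T(\Lambda)$ the form is the symmetrized Euler form of $\Lambda$, which gives the first claim. Since $\Lambda$ is triangular, $\dim\End(P_a)=2$. The form is also the Euler form of $\mathcal K^{\rm b}(\proj A)$, so $([X],[Y])=\dim\Hom(X,Y)\ge0$ for summands $X,Y$ of a tilting complex. The endomorphism algebra of that complex has the same type as $A$, so $([X],[X])=2$ if $X$ is indecomposable. Finally, distinct roots have inner product at most $1$.
\end{proof}

Call $a\ne b$ \emph{adjacent} if $\Hom(P_a,P_b)\neq0$, and in that case fix a basis $f_{ba}$ of this one-dimensional space. For distinct $a,b,c$, write $[a,b,c]$ if $f_{cb}f_{ba}$ is defined and non-zero.

\begin{lem}\label{cyclic}
\begin{enumerate}
\item $[a,b,c]$ implies $[b,c,a]$.
\item $[a,b,c]$ and $[a,c,d]$ imply that $b$ and $d$ are distinct and adjacent, and that $[a,b,d]$ holds.
\item If $a,b,c$ are pairwise adjacent, then $[a,b,c]$ or $[a,c,b]$.
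\end{enumerate}
Thus $[\,\cdot,\cdot,\cdot\,]$ is a cyclic order on any set of pairwise adjacent indices.
\end{lem}

\begin{proof}
(1) Let $\tr$ be a symmetrizing form. Then $[a,b,c]$ holds if and only if $\tr(f_{ac}f_{cb}f_{ba})$ is defined and non-zero, and this condition is cyclically invariant.

(2) The composite $f_{dc}f_{cb}f_{ba}$ is a non-zero multiple of $f_{da}$. If $b=d$, then $f_{dc}f_{cb}$ would be a nilpotent endomorphism sending $f_{ba}$ to a non-zero multiple of itself, which is impossible. So $b\ne d$, and $f_{dc}f_{cb}$ is a non-zero multiple of $f_{db}$.

(3) The complex $P_a\to P_b\oplus P_c$ with components $f_{ba},f_{ca}$ is pretilting, and its $g$-vector has norm $4$. By Lemma \ref{roots} it decomposes, so $P_b$ or $P_c$ splits off. In the first case $f_{ba}$ factors through $P_c$. In the second, $f_{ca}$ factors through $P_b$.
\end{proof}

\subsection{Pairs of roots}
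For the rest of this section $A$ is of type $D_n$. Fix an isometry of $K_0(\proj A)$ with $L=\{y\in\ZZ^n: |y|\text{ even}\}$, whose roots are $\pm e_u\pm e_v$ with $u\ne v$. A \emph{$v$-pair} is a set $\{\epsilon e_u+e_v,\ \epsilon e_u-e_v\}$ with $u\neq v$ and $\epsilon=\pm1$.

\begin{lem}\label{pairs}
If two roots of a face have $v$-coordinates of opposite signs, then they form a $v$-pair and all other roots of the face have $v$-coordinate $0$. A face contains at most one pair.
\end{lem}

\begin{proof}
Two such roots have non-negative inner product only if they form a $v$-pair. A third root with non-zero $v$-coordinate would form a $v$-pair with one of the two, and so would equal the other. If a face contained two distinct pairs, the sum of their sums would lie in $2L$. This is impossible because the face is part of a basis of $L$.
\end{proof}

Let $H_v=\{y\in\RR^n:y_v=0\}$. Let $\cR_v$ be the union of the intersections of $H_v$ with the maximal cones whose faces contain a $v$-pair. Each of these intersections is a closed cone of dimension $n-1$.

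\begin{prp}\label{defect}
We have
\[
h_A(x)=C_n(x)-x(1-x)^{n-1}\sum_{v=1}^n\ \sum_{y\in\cR_v\cap\ZZ^n\text{ odd}}x^{(|y|-1)/2}.
\]
\end{prp}

\begin{proof}
Each $y\in L$ is uniquely a sum $\sum_{\alpha\in F}c_\alpha\alpha$ with $F$ a face and $c_\alpha\in\ZZ_{>0}$. Put $\ell(y)=\sum c_\alpha$. By \eqref{hdef}, $\sum_{y\in L}x^{\ell(y)}=h_A(x)/(1-x)^n$; this is the Ehrhart-theoretic description of $h_A$ from \cite{AMN,AHIKM}. On the other hand, taking the even part of
\begin{equation}\label{parity}
\sum_{y\in\ZZ^n}t^{|y|}=\frac{(1+t)^{2n}}{(1-t^2)^n}
\end{equation}
gives $\sum_{y\in L}x^{|y|/2}=C_n(x)/(1-x)^n$.

By Lemma \ref{pairs}, $|y|/2=\ell(y)$ if $F$ contains no pair, and $|y|/2=\ell(y)-\min(c_\alpha,c_\beta)$ if $F$ contains the pair $\{\alpha,\beta\}$. Since $\sum_{c,c'\ge1}(x^{\max(c,c')}-x^{c+c'})=x/(1-x)^2$, we obtain
\begin{equation}\label{diff}
\frac{C_n(x)-h_A(x)}{(1-x)^n}=\frac{x}{(1-x)^2}\sum_{F\text{ contains a pair}}\xi^{|F|-2}.
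\end{equation}

Now let $y\in\cR_v$ be odd. Then $y=c(\alpha+\beta)+\sum_\gamma c_\gamma\gamma$, where $\{\alpha,\beta\}$ is a $v$-pair in a facet and $\gamma$ runs over the other roots of that facet. As $(\alpha+\beta)/2=\pm e_u$ is odd, $y-(\alpha+\beta)/2$ lies in $L$. Hence $c\in\frac12+\ZZ_{\ge0}$ and $c_\gamma\in\ZZ_{\ge0}$. Conversely, all such coefficients give odd points of $\cR_v$, and $(|y|-1)/2=c-\frac12+\sum c_\gamma$.

So the odd points of $\cR_v$ lie in the relative interiors of the cones of faces $F$ containing a $v$-pair, and each such $F$ contributes $\xi^{|F|-2}/(1-x)$. Comparing with \eqref{diff} finishes the proof.
\end{proof}

\subsection{The graph of $A$}
Let $\Gamma_A$ be the graph on $\{1,\dots,n\}$ with one edge $a$ for each $P_a$, joining the two coordinates in the support of $[P_a]$. Since the $[P_a]$ generate $L$, it is connected, so it has exactly one cycle. We apply Lemma \ref{pairs} to the facet $A$ and change the signs of some coordinates. Then one of the following holds.

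\begin{itemize}
\item[(I)] The cycle consists of two edges $a_+,a_-$ with $[P_{a_\pm}]=e_{v_0}\pm e_o$, no other edge meets $o$, and all other $[P_a]$ have the form $e_u+e_v$.
\item[(II)] All $[P_a]$ have the form $e_u+e_v$. The cycle then has odd length, by linear independence.
\end{itemize}

Two edges are adjacent if and only if they have exactly one common endpoint. Let $E(v)$ be the set of edges at $v$. Unless $v$ is $v_0$ or $o$, Lemma \ref{cyclic} orders $E(v)$ cyclically. We shall see that the cycle in (II) is a triangle. In this way we recover the Double Edge and Triple Tree algebras of Nordskova \cite{N}, whose classification goes back to Riedtmann.

Suppose that $v$ lies on a triangle with edges $a,b,c$, where $v\notin c$, labelled so that $[a,c,b]$. Every other $d\in E(v)$ satisfies $[a,d,b]$. Indeed, otherwise $[a,b,d]$ would hold, and $c$ would be adjacent to $d$ by Lemma \ref{cyclic}(2). So the cyclic order on $E(v)$ has the form $(a,d_1,\dots,d_k,b)$.

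In case (I), $[a_+,d,d']$ is equivalent to $[a_-,d,d']$ for $d,d'\in E(v_0)\setminus\{a_\pm\}$. Otherwise, after exchanging $d$ and $d'$ if necessary, we would have $[d,a_-,d']$ and $[d,d',a_+]$, making $a_-$ adjacent to $a_+$. So both sets $E(v_0)\setminus\{a_\mp\}$ have cyclic orders $(a_\pm,d_1,\dots,d_k)$, with the same $d_i$. Here $k\ge1$.

\begin{dfn}\label{branches}
Let $v$ be $v_0$ or a vertex of a triangle. Let $B_i$ be the set of vertices separated from $v$ by $d_i$, and put $\bm_v=(|B_1|,\dots,|B_k|)$. We also put $\bm_o=\emptyset$. For an edge $a$ at $v$ let
\[
K_a=\{\theta\in H_v:\ \theta_a+\theta_{d_1}+\dots+\theta_{d_i}\le0\text{ for }0\le i\le k\}.
\]
\end{dfn}

\begin{prp}\label{walls}
In case {\rm(I)}, $\cR_o=H_o$ and $\cR_{v_0}=K_{a_+}\cup K_{a_-}$. In case {\rm(II)} the cycle is a triangle, and $\cR_v=K_a$ for each of its vertices, with $a$ labelled as above. All other $\cR_v$ are empty.
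\end{prp}

\begin{proof}
Call $\theta\in H_v$ \emph{general} if it lies on no other rational hyperplane. All sets in the statement are closures of their general points, so it suffices to test these.

The smallest cone of $\Sigma(A)$ containing a general $\theta$ is either maximal, or of dimension $n-1$ and contained in $H_v$. In the first case its face contains a $v$-pair by Lemma \ref{pairs}, so $\theta\in\cR_v$. In the second case $\theta\notin\cR_v$, because a codimension one face of a cone with a $v$-pair contains a member of the pair.

Let $\delta_v$ be the vector of $v$-coordinates of the $[P_a]$, so that $H_v=\{\sum_a\theta_a(\delta_v)_a=0\}$. It is primitive. Proposition \ref{facts}(2) therefore gives
\begin{equation}\label{criterion}
\theta\notin\cR_v\iff\text{some $\theta$-semistable module has dimension vector }\pm\delta_v .
\end{equation}
The vector $\delta_o$ has entries of both signs, so $\cR_o=H_o$. For $v\ne o$, $\delta_v$ is the indicator vector of $E(v)$. We call a module with this dimension vector \emph{thin}, and identify its submodules with subsets of $E(v)$.

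Cutting a cyclic order on $E(v)$ at a gap gives a linear order $\omega$. Let $K(\omega)$ be the set of $\theta\in H_v$ whose sums over the initial segments of $\omega$ are all $\le0$. A general $\theta$ lies in exactly one $K(\omega)$: one must cut where the partial sums of $\theta$ around the cycle are largest.

For $b\in E(v)$, let $U_b$ be the quotient of $P_b$ by its socle and the images of all maps $P_c\to P_b$ with $c\notin E(v)$. Suppose that $b$ is adjacent to all other edges of $E(v)$, and that no $f_{ba}$ with $a\in E(v)$ factors through such a $P_c$. Then $U_b$ is thin. Moreover, $f_{a'a}\colon U_b(a')\to U_b(a)$ is non-zero exactly when $a'=b$ or $[a,a',b]$. Note that a factorization as above forces $a,b,c$ to form a triangle of $\Gamma_A$.

\smallskip
\textbf{Case 1.} \emph{$v$ is not $v_0$ or $o$ and lies on no triangle.} The submodules of $U_b$ are the initial segments of the order $\omega$ ending at $b$. So $U_b$ is $\theta$-semistable for all $\theta\in K(\omega)$. These cones cover $H_v$, and $\cR_v=\emptyset$.

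If the cycle had length at least $5$, every vertex would fall under this case, and no face would contain a pair. By Lemma \ref{pairs}, the vector $2e_1$ would then be a sum of roots without cancellation in any coordinate, which is absurd.

\smallskip
\textbf{Case 2.} \emph{$v$ lies on the triangle $a,b,c$ with $[a,c,b]$.} Among the maps between edges of $E(v)$, only $f_{ba}$ factors through an edge outside $E(v)$. So the argument of Case 1 applies to every cut except $\omega_0=(a,d_1,\dots,d_k,b)$.

Conversely, let $M$ be thin. Then $f_{ba}$ acts as zero on $M$, since $M(c)=0$. It is a non-zero multiple of the composite $P_a\to P_{d_1}\to\dots\to P_b$, so one step of this composite acts as zero. Cut the cyclic order at this step, obtaining $\omega\ne\omega_0$. Every map $f$ passing through the cut factors through that step, and so acts as zero. Hence the initial segments of $\omega$ are submodules, and $M$ can be $\theta$-semistable only for $\theta\in K(\omega)$. By \eqref{criterion}, $\cR_v=K(\omega_0)=K_a$.

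\smallskip
\textbf{Case 3.} \emph{$v=v_0$.} Consider the two cyclic orders $(a_\pm,a_\mp,d_1,\dots,d_k)$. Let gap $0$ be the gap before $d_1$, and let gap $i$ be the gap after $d_i$ for $1\le i\le k$. Cutting at gap $i$ gives two linear orders $\omega_i,\omega_i'$.

For $i\ge1$, the submodules of $U_{d_i}$ are the initial segments of $\omega_i$ and of $\omega_i'$. For $i=0$ the dual construction, a submodule of the injective module $P_{d_1}$, has the same property.

Conversely, let $M$ be thin, and suppose that all $f_{d_{i+1}d_i}$ act non-trivially on it. Every composite $P_{a_\pm}\to P_{d_1}\to\dots\to P_{d_k}\to P_{a'}$ with $a'\in\{a_+,a_-\}$ is zero or nilpotent, so it acts as zero. Hence both maps $P_{a_\pm}\to P_{d_1}$ act as zero, or both maps $P_{d_k}\to P_{a_\pm}$ do. So for any thin $M$ there is a gap $i$ such that all maps passing through it act as zero. The initial segments of $\omega_i$ and $\omega_i'$ are then submodules.

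Thus a general $\theta$ lies outside $\cR_{v_0}$ if and only if it lies in some $K(\omega_i)\cap K(\omega_i')$. Put $\sigma_i=\theta_{d_1}+\dots+\theta_{d_i}$, so that $\sigma_0=0$ and $\sigma_k+\theta_{a_+}+\theta_{a_-}=0$. Membership in $K(\omega_i)\cap K(\omega_i')$ means that $\sigma_i$ is the largest of
\[
\sigma_0,\ \dots,\ \sigma_k,\ -\theta_{a_+},\ -\theta_{a_-}.
\]
On $K_{a_\pm}$ we have $\theta_{a_\pm}\le0\le\theta_{a_\mp}$. It follows that $-\theta_{a_\pm}$ is the largest of these numbers exactly on $K_{a_\pm}$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Let $K_a\subset H_v$ be one of the cones in Proposition \ref{walls}. Define $\eta\in\RR^n$ by $(\eta,[P_a])=2$ and $(\eta,[P_c])=0$ for $c\ne a$. Since $\Gamma_A\setminus a$ is a spanning tree, all $\eta_u$ are $\pm1$, and $\eta_v=1$. For $\theta=\sum y_ue_u$ we have
\[
2\theta_a=\sum_u\eta_uy_u,\qquad \theta_{d_i}=-\sum_{u\in B_i}\eta_uy_u ,
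\]
as one checks on the basis $[P_c]$. Use the $\eta_uy_u$ with $u\ne v$ as coordinates on $H_v$, listing $B_1,\dots,B_k$ first. Then $2(\theta_a+\theta_{d_1}+\dots+\theta_{d_i})=-\varphi_{c_i}$, where the $c_i$ are the partial sums of $\bm_v$.

No $\varphi_c$ vanishes at an odd point. So the odd points of $K_a$ contribute $G_n(\bm_v)$ to the sum in Proposition \ref{defect}, and $K_{a_+}$ and $K_{a_-}$ have no odd point in common. Finally, $H_o$ contributes $2G_n(\emptyset)$, by the symmetry $y\mapsto-y$.
\end{proof}

\section{Enumeration of $f$-vectors}

Here we prove Theorem \ref{main1} and draw its consequences. The next lemma uses the merging argument familiar from Stanley's theory of $P$-partitions.

\begin{lem}\label{walk}
We have $G_n(\bm)=V_n(\bm)/(1-x)^{n-1}$.
\end{lem}

\begin{proof}
Put $M=n-1$ and write $y=p-q$ with $p,q\in\ZZ_{\ge0}^M$. The pairs representing a given $y$ arise from the smallest one by adding a common vector of $\ZZ^M_{\ge0}$. So $G_n(\bm)/(1-x)^M$ is the sum of $x^r$ over the pairs $(p,q)$ with $|p|+|q|=2r+1$ and all $\varphi_{c_i}(p-q)>0$.

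Given any $(p,q)$ with $|p|+|q|=2r+1$, put
\[
X_c=p_1+\dots+p_c,\qquad Y_c=\tfrac12(|p|-|q|)+q_1+\dots+q_c\qquad(0\le c\le M).
\]
Then $\varphi_c(p-q)=2(X_c-Y_c)$. Extend both sequences to $c\in\ZZ$ by the rules $X_{c+M}=Y_c+r+\frac12$ and $Y_{c+M}=X_c+r+\frac12$, which are consistent at $c=0$. Both sequences are weakly increasing. The $X_c$ are integers and the $Y_c$ lie in $\frac12+\ZZ$.

Read all terms in increasing order, equal terms in the order of their indices. When exactly the $X_c$ with $c<a$ and the $Y_c$ with $c<b$ have been read, set $w(a+b-1)=b-a$. Then $w\in\mathcal W_n$, and $w(2c)>0$ if and only if $Y_c<X_c$.

The differences between consecutive terms are periodic with period $2M$, and their sum over a period is $r+\frac12$. A difference lies in $\frac12+\ZZ_{\ge0}$ at a turn of $w$ and in $\ZZ_{\ge0}$ elsewhere. Conversely, $w$ and any such differences determine the two sequences, given that $X_0=0$, and hence a unique pair $(p,q)$. So $w$ contributes $x^{d(w)}/(1-x)^{2M}$.
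\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (1) is the main theorem of \cite{AMN}, and (3) follows from Theorem \ref{lattice} and Lemma \ref{walk}.

For (2), the socle of a basic symmetric algebra is spanned by central elements. By Proposition \ref{facts}(4) we may therefore assume that $A=D_G$. In both $D_G$ and $A_G$, the element $\beta$ commutes with $\alpha$ and is annihilated on both sides by all other arrows, so it is central. Since $D_G/(\beta)=A_G/(\beta)$, we get $\Sigma(D_G)=\Sigma(A_G)$. The graph $G$ has a unique cycle, of odd length, so $h_{A_G}(x)=C_n(x)$ by \cite{AHIKM,ABHPS}.
\end{proof}

Two of the polynomials $V_n(\bm)$ have simple closed forms:
\begin{equation}\label{closed}
2V_n(\emptyset)=\sum_j\binom{2n-2}{2j+1}x^j,\qquad V_n((n-2))=\sum_j\binom{n-2}{j}^2x^j .
\end{equation}
The first follows from Lemma \ref{walk} and the odd part of \eqref{parity}, with $n-1$ in place of $n$. For the second, the conditions $w(0)>0$ and $w(2n-4)>0$ force $w(0)=w(2n-4)=1$, followed by two down-steps. So $w$ is determined by an arbitrary word with $n-2$ up-steps and $n-2$ down-steps. Here $d(w)$ is the number of down-steps in the word that are immediately followed by an up-step, and $\binom{n-2}{j}^2$ words have $j$ of these.

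The graph of $Z_{D_n}$ is a path with a double edge at one end, so $\bm_{v_0}=(n-2)$. Thus its $h$-polynomial is
\begin{equation}\label{hmin}
h_{\min}(x)=\sum_k\left(\binom{2n}{2k}-\binom{2n-2}{2k-1}-2\binom{n-2}{k-1}^2\right)x^k .
\end{equation}
At $x=1$ this gives the known value $6\cdot4^{n-2}-2\binom{2n-4}{n-2}$ \cite{BR,AA}.

Let $\nu_b=V_n((1,\dots,1))$, with $b$ entries. Choose $b_1,b_2,b_3\ge0$ with sum $n-3$ and differing by at most $1$, and put
\[
h_{\max}(x)=C_n(x)-x(\nu_{b_1}+\nu_{b_2}+\nu_{b_3}).
\]

\begin{thm}\label{bounds}
Every algebra $A$ of type $D_n$ satisfies $h_{\min}\le h_A\le h_{\max}$ coefficientwise, and both bounds are attained.
\end{thm}

\begin{proof}
The lower bound is attained by $Z_{D_n}$. The upper bound is attained when $\Gamma_A$ is a triangle with $b_1,b_2,b_3$ pendant edges at its vertices. Such an algebra exists by \cite[Section 3.1]{N}, where arbitrary Brauer trees with $n-3$ edges in total are attached to the triangle.

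Let $s_c$ be the sign of $w(2c)$, so that $s_{c+n-1}=-s_c$. Write $\langle\mathcal C\rangle$ for the sum of $x^{d(w)}$ over the $w\in\mathcal W_n$ satisfying a condition $\mathcal C$. These sums are invariant under shifting the index $c$ and under reversing all signs.

\emph{Lower bound.} Put $\Theta=2V_n(\emptyset)$, the sum over all of $\mathcal W_n$, and $\rho(b)=\langle s_0\ne s_b\rangle$. If $\bm$ has sum $b$, then $2V_n(\bm)\le\Theta-\rho(b)$. Also $\rho(1)=\langle s_0=s_{n-2}\rangle=2V_n((n-2))$. We must show that
\[
\kappa\sum_vV_n(\bm_v)\le\Theta+\rho(1).
\]
In case (I) this holds because $V_n(\bm_{v_0})\le V_n((n-2))$. In case (II), let $l_1,l_2,l_3$ be the sums of the three sequences, so that $l_1+l_2+l_3+2=n-1$. The sign must change somewhere along the indices $0,\ l_1,\ l_1+l_2,\ n-3,\ n-2,\ n-1$. Therefore $\sum_i\rho(l_i)+2\rho(1)\ge\Theta$, and
\[
2\sum_vV_n(\bm_v)\le3\Theta-\sum_i\rho(l_i)\le2\Theta+2\rho(1).
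\]

\emph{Upper bound.} If $\bm$ has sum $b$, then $V_n(\bm)\ge\nu_b$. The difference
\[
\nu_b-\nu_{b+1}=\langle s_{-b}=\dots=s_0=+,\ s_1=-\rangle
\]
decreases with $b$. So $\nu_{l_1}+\nu_{l_2}+\nu_{l_3}$ is smallest for the balanced triple, which settles case (II).

Since $s_{n-2}=-s_{-1}$, we also have $\nu_{n-3}-\nu_{n-2}=\langle s_{-1}=\dots=s_{n-3}=+\rangle=\nu_{n-2}$. Hence in case (I),
\[
\kappa\sum_vV_n(\bm_v)\ge2\nu_0+2\nu_{n-2}=\nu_0+\nu_0+\nu_{n-3}\ge\nu_{b_1}+\nu_{b_2}+\nu_{b_3}.\qedhere
\]
\end{proof}

\begin{exm}
In type $D_4$ the $h$-vectors are $(1,20,42,20,1)$ and $(1,20,44,20,1)$. In type $D_5$ they are $(1,35,h,h,35,1)$ with $h\in\{136,140,142,144\}$, and the corresponding numbers of 2-term tilting complexes are $344$, $352$, $356$ and $360$.
\end{exm}

\begin{proof}[Proof of Corollary \ref{binar}]
By \cite{BR}, $\biNar_k(D_n)$ is the number of elements of the bipartite biCambrian lattice that cover exactly $k$ elements. By \cite[Theorem 7.10]{DIRRT}, this lattice is the lattice of torsion classes of $\Pi/\rad^2\Pi$, where $\Pi$ is the preprojective algebra of type $D_n$. For $n\ge4$ we have $\Pi/\rad^2\Pi\cong Z_{D_n}/\soc Z_{D_n}$, so the lattice is isomorphic to $\ttilt Z_{D_n}$ by \cite{AIR,EJR}. Now apply \eqref{hmin}. For $D_2=A_1\times A_1$ and $D_3=A_3$, the formula gives the correct values $(1,2,1)$ and $(1,9,9,1)$.
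\end{proof}

\section{Mutation and derived invariance}

This section contains the proofs of Theorems \ref{main2} and \ref{main3}. In both, a single mutation in the sense of \cite{AI} changes the number of 2-term tilting complexes.

\subsection{Types $D$ and $E$}
Let $Q$ be a Dynkin diagram of type $D$ or $E$, with branch vertex $t$ and arms of $1$, $p$ and $q$ vertices. Let $s$ be the vertex of the first arm, and let $a$ and $b$ be the neighbours of $t$ on the other two. Put $Z=Z_Q$. Let $B$ be the endomorphism algebra of the left mutation $\mu_s^L(Z)$, in which $P_s$ is replaced by the complex $P_s\to P_t$. We keep the label $s$ for the new summand.

\begin{thm}\label{jump}
We have
\[
\#\ttilt B=\#\ttilt Z+2\binom{2p}{p-1}\binom{2q}{q-1}.
\]
\end{thm}

With the values for $Z$ from \cite{AA}, the two numbers are $1700$ and $1732$ in type $E_6$, $8872$ and $8992$ in type $E_7$, and $54066$ and $54514$ in type $E_8$.

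\begin{proof}
The new summand has class $[P_t]-[P_s]$. So the adjacency graph of $B$ is $Q$ with two further edges, joining $s$ to $a$ and to $b$. The maps $f_{at}$ and $f_{bt}$ factor through the new summand. By Lemma \ref{cyclic}, the relations $[\,\cdot,\cdot,\cdot\,]$ for $B$ are exactly the rotations of $[t,s,a]$ and $[t,s,b]$.

Let $n_{\epsilon\epsilon'}$ be the number of maximal cones of $\Sigma(B)$ on which $\theta_s$ has sign $\epsilon$ and $\theta_t$ has sign $\epsilon'$.

\smallskip
\textbf{Step 1.} \emph{We have $\#\ttilt B-\#\ttilt Z=n_{-+}-n_{+-}$.}

Rescale the maps $f$ so that $\tr(f_{cc'}f_{c'c})=1$ for all adjacent $c,c'$ and the two triangles have trace $1$. Then reversing all $f$ while exchanging $s$ and $t$ defines an anti-automorphism of $B$. The duality $\Hom(-,B)[1]$ gives $\Sigma(B^{\rm op})=-\Sigma(B)$, so $n_{++}=n_{--}$. Similarly, $Z$ has an anti-automorphism fixing all vertices, so half of its maximal cones lie in $\{\theta_s\le0\}$.

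These cones are in bijection with the maximal cones of $\Sigma(B)$ in $\{\theta_s\ge0\}$. This is shown in \cite[Section 4]{AMN}, by an argument valid for all symmetric algebras: the two sets are the intervals $[Z[1],\mu_s^L(Z)]$ and $[\mu_s^R(B[1]),B]$ of the posets of tilting complexes, and the derived equivalence matches them. Hence $n_{++}+n_{+-}=\frac12\#\ttilt Z$, and the claim follows.

\smallskip
\textbf{Step 2.} \emph{Notation.} We use Aoki's sign decomposition \cite{Ao1}. For a graph $G$ and signs $\epsilon$ on its vertices, let $G^\epsilon$ be the quiver with an arrow $c\to c'$ whenever $c,c'$ are adjacent, $c$ is negative and $c'$ is positive. Let $N(G,\epsilon)$ be its number of tilting modules. It will only be used when $G^\epsilon$ is a union of quivers of type $A$, and it is unchanged by reversing all signs.

If $G$ is the adjacency graph of the algebra, a map as in Proposition \ref{facts}(3) in the orthant $\epsilon$ is a representation of $G^\epsilon$. Suppose that no composite of two maps $f$ from a negative to a positive vertex is non-zero. Then isomorphism of complexes is isomorphism of representations, and the orthant contains $N(G,\epsilon)$ maximal cones.

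Let $\alpha_p$ be the sum of $N$ over all signs on a path with $p$ vertices, with the sign of one end fixed. Let $\beta_p$ be the sum for a path with $p+1$ vertices, with fixed opposite signs at one end and its neighbour. Theorem \ref{main1}(1) for linear Brauer trees gives $2\alpha_p=\binom{2p}{p}$ and $2(\alpha_p+\beta_p)=\binom{2p+2}{p+1}$. Hence
\[
\beta_p-\alpha_p=\binom{2p}{p-1}.
\]
Finally, let $\gamma$ be the sum of $N$ over all signs on the path $Q\setminus\{s\}$ with $t$ negative and $a,b$ positive.

\smallskip
\textbf{Step 3.} \emph{We have $n_{+-}=2(\gamma+\alpha_p\beta_q+\beta_p\alpha_q+\alpha_p\alpha_q)$.}

Let $\theta_s\ge0\ge\theta_t$. Every map $P_c\to P_s$ with $c\ne s$, and every map $P_t\to P_c$ with $c\ne t$, factors through $f_{st}$. So row and column operations split off $\min(\theta_s,-\theta_t)$ copies of $P_t\to P_s$ from a general complex. What remains involves at most one of $P_s$ and $P_t$.

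The maximal cones in this region are therefore spanned by $[P_s]-[P_t]$ and an arbitrary $(n-1)$-dimensional cone of $\Sigma(B)$ in $\{\theta_t=0\le\theta_s\}$ or in $\{\theta_s=0\ge\theta_t\}$. Deleting $s$ or $t$ from the adjacency graph leaves a path with $p+q+1$ vertices. Summing over the four choices of signs at $a$ and $b$, each of the two families has $\gamma+\alpha_p\beta_q+\beta_p\alpha_q+\alpha_p\alpha_q$ members.

\smallskip
\textbf{Step 4.} \emph{We have $n_{-+}=2\gamma+2\beta_p\beta_q+4\alpha_p\alpha_q$.}

Fix $\epsilon$ with $s$ negative and $t$ positive. Let $G$ be the adjacency graph of $B$ with the edge between $s$ and $t$ removed. A complex in this orthant is a representation $W$ of $G^\epsilon$ together with a map $\psi\colon W_s\to W_t$.

The only non-zero composites from a negative to a positive vertex are $s\to a\to t$ and $s\to b\to t$. So the unipotent automorphisms of the two terms leave $W$ unchanged. They allow us to add to $\psi$ any map that factors through the structure map $W_s\to\bigoplus_cW_c$, and any map that factors through the structure map $\bigoplus_cW_c\to W_t$.

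Write $W=S_s^i\oplus S_t^j\oplus W'$, with $S_s,S_t$ simple and $i,j$ maximal. Then $\psi$ reduces to a map $\Bbbk^i\to\Bbbk^j$, which has maximal rank for a general complex. So a general complex decomposes like a general $W$, except that $\min(i,j)$ copies of $S_s\oplus S_t$ are replaced by copies of $P_s\to P_t$. Hence the number of maximal cones in the orthant is $N(G,\epsilon)$ plus the number of tilting modules of $G^\epsilon$ containing both $S_s$ and $S_t$, whose cones are cut in two.

The other indecomposable summands of such a tilting module are representations for which the two structure maps above are bijective. Restriction identifies these representations with those of $G^\epsilon\setminus\{s,t\}$, preserving extensions. So the second number is $N(G\setminus\{s,t\},\epsilon)$, whose sum over $\epsilon$ is $4\alpha_p\alpha_q$.

The sum of $N(G,\epsilon)$ is $\gamma$ for each of the two choices of equal signs at $a,b$, and $\beta_p\beta_q$ for each of the two choices of opposite signs. This proves the claim.

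\smallskip
By Steps 3 and 4, $n_{-+}-n_{+-}=2(\beta_p-\alpha_p)(\beta_q-\alpha_q)$. Steps 1 and 2 now give the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Theorems \ref{class} and \ref{main1} give (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is clear. If (3) fails, then $A$ is derived equivalent to both algebras in Theorem \ref{jump} for some $Q$, so (2) fails.
\end{proof}

\subsection{Finiteness is not a derived invariant}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $R=\Bbbk[t]/(t^3)$ and $S=\Bbbk[t^2]\subset R$, so that $R=S+St$. Put
\[
A=T\begin{pmatrix}S&R\\0&R\end{pmatrix}.
\]
This algebra is symmetric of dimension $16$. Its indecomposable projectives $P,Q$ satisfy $\End(P)=T(S)$ and $\End(Q)=T(R)$. Both $\Hom(Q,P)=R$ and $\Hom(P,Q)=DR$ are isomorphic to $R$, and the two endomorphism rings act on them through $S$ and $R$.

Consider the complexes $X=(Q\xrightarrow{1}P)$ and $Y=(Q\xrightarrow{f}P^2)$, where $f=(1,t)^{\rm T}$. Since $R=S+St$, every map from $Q$ to $P$ factors through $f$. So $\Hom(Y,U[1])=0$ for $U=P,X,Y$. Every such map also factors through $1\colon Q\to P$ via $\End(Q)$. So $\Hom(U,X[1])=0$ for $U=X,Q[1]$. Finally, $\Hom(X,Y[1])=R^2/(fR+S^2)$ vanishes, because $(u,v)\mapsto v-tu$ identifies $R^2/fR$ with $R$ and maps $S^2$ onto $R$.

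Thus $P\oplus Y$, $Y\oplus X$ and $X\oplus Q[1]$ are tilting. The $g$-vectors $(1,0)$, $(2,-1)$, $(1,-1)$, $(0,-1)$ show that their cones fill a quadrant. The transposed computation with $P^2\to Q$ and $P\to Q$ fills the opposite quadrant with three cones. Together with the cones of $A$ and $A[1]$, these cover the plane. Hence $\#\ttilt A=8$.

We claim that the quiver of $A'=\End(P\oplus Y)$ has a double arrow. Write $E=\End(P)=\Bbbk[y,z]/(y^2,z^2)$, where $y$ acts on $R$ as $t^2$ and $z$ acts as $0$. Then
\[
\Omega:=\Hom(Y,P)=\{(u,v)\in E^2:u\cdot1+v\cdot t=0\}=(z)\oplus(y,z).
\]
Since $\Omega\subset(\rad E)^{\oplus2}$, no copy of $P$ splits off from $Y$, and $Y$ is indecomposable. The space $\overline\Omega=\Omega/(\rad E)\Omega$ has the basis $(z,0),(0,y),(0,z)$.

An endomorphism of $Y$ acts on $\Omega$ by right multiplication by a matrix $H\in M_2(E)$ with $Hf=fr$ for some $r\in R$. For $r=t$ we may take $H_0=\left(\begin{smallmatrix}0&1\\y&0\end{smallmatrix}\right)$. So any $H$ is a polynomial in $H_0$ plus a matrix with rows in $\Omega$. A matrix of the latter kind acts as zero on $\overline\Omega$, again because $\Omega\subset(\rad E)^{\oplus2}$. On $\overline\Omega$, the matrix $H_0$ sends $(z,0)$ to $(0,z)$ and kills the other two basis vectors. The elements of $\rad\End(Y)$ act nilpotently, hence as multiples of $H_0$. Therefore
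\[
\dim\ \Omega\big/\big((\rad E)\Omega+\Omega\rad\End(Y)\big)=2,
\]
which is the claim.

So the Kronecker algebra is a quotient of $A'$. It follows that $A'$ has infinitely many bricks, and so $\ttilt A'$ is infinite \cite{DIJ}.
\end{proof}

\begin{thebibliography}{AHIKM}
\bibitem[AA]{AA} T. Adachi, T. Aoki, \emph{The number of two-term tilting complexes over symmetric algebras with radical cube zero}, arXiv:1805.08392.
\bibitem[AIR]{AIR} T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).
\bibitem[AI]{AI} T. Aihara, O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012).
\bibitem[Ao1]{Ao1} T. Aoki, \emph{Classifying torsion classes for algebras with radical square zero via sign decomposition}, J. Algebra 610 (2022).
\bibitem[Ao2]{Ao2} T. Aoki, \emph{Brauer tree algebras have $\binom{2n}{n}$ $2$-tilting complexes}, arXiv:2104.12974.
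\bibitem[AHIKM]{AHIKM} T. Aoki, A. Higashitani, O. Iyama, R. Kase, Y. Mizuno, \emph{Fans and polytopes in tilting theory I: Foundations}, arXiv:2203.15213.
\bibitem[ABHPS]{ABHPS} F. Ardila, M. Beck, S. Ho\c sten, J. Pfeifle, K. Seashore, \emph{Root polytopes and growth series of root lattices}, SIAM J. Discrete Math. 25 (2011).
\bibitem[As]{As} H. Asashiba, \emph{The derived equivalence classification of representation-finite selfinjective algebras}, J. Algebra 214 (1999).
\bibitem[AMN]{AMN} H. Asashiba, Y. Mizuno, K. Nakashima, \emph{Simplicial complexes and tilting theory for Brauer tree algebras}, arXiv:1902.08774.
\bibitem[BR]{BR} E. Barnard, N. Reading, \emph{Coxeter-biCatalan combinatorics}, arXiv:1605.03524.
\bibitem[BST]{BST} T. Br\"ustle, D. Smith, H. Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. 354 (2019).
\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama, G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019).
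\bibitem[DIRRT]{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten, H. Thomas, \emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B 10 (2023).
\bibitem[DF]{DF} H. Derksen, J. Fei, \emph{General presentations of algebras}, Adv. Math. 278 (2015).
\bibitem[EJR]{EJR} F. Eisele, G. Janssens, T. Raedschelders, \emph{A reduction theorem for $\tau$-rigid modules}, Math. Z. 290 (2018).
\bibitem[MW]{MW} K. Miyamoto, Q. Wang, \emph{On $\tau$-tilting finiteness of symmetric algebras of polynomial growth}, arXiv:2207.03079.
\bibitem[N]{N} A. Nordskova, \emph{Derived Picard groups of symmetric representation-finite algebras of type $D$}, arXiv:2112.09257.
\bibitem[RL]{RL} R. Rong, Z.-W. Li, \emph{Support $\tau$-tilting modules over trivial extensions of hereditary algebras}, arXiv:2608.22011.
\bibitem[Sk]{Sk} A. Skowro\'nski, \emph{Selfinjective algebras: finite and tame type}, Contemp. Math. 406 (2006).
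\bibitem[Tr]{Tr} H. Treffinger, \emph{On sign-coherence of $c$-vectors}, J. Pure Appl. Algebra 223 (2019).
\end{thebibliography}

\end{document}
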